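\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{Proposition}{Proposition}
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Corollary}[Proposition]{Corollary}
\newtheorem{Lemma}[Proposition]{Lemma}

\theoremstyle{definition}
\newtheorem{ex}[Proposition]{Example}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\dep}{depth}
\newcommand{\NN}{\mathbb N}
\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}

\numberwithin{equation}{section}

\begin{document}
\title[Segre products as slices of joins]
{Segre products as slices of joins, \\
with a short proof of the Bj\"orner-Welker theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Bj\"orner and Welker that
weighted Segre products of Cohen-Macaulay posets are Cohen-Macaulay,
both over a field and in the homotopy sense. The Segre product is cut out
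of the join of its factors, one rank at a time, and each cut lowers the
depth by at most one.

No fiber theorem is used, and the rank selection theorem is obtained as a
corollary. The same argument gives a depth inequality for Segre products
of arbitrary colored simplicial complexes.
\end{abstract}

\maketitle

\section{Introduction} \label{intro}

We study the weighted Segre product of finite posets, a construction that
Bj\"orner and Welker \cite{BW} modeled on the Segre product of graded rings.
Their main theorem says that it preserves the Cohen-Macaulay property, and
from this they derive results on Rees products and on Koszul semigroup rings.
The purpose of this note is to prove the theorem directly from two textbook
facts, one about joins and one about deleting a vertex.

\medskip

We first state the results. Terminology is explained in Section \ref{tools}.

\medskip

\noindent {\sf Segre products of posets:}
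Suppose that $P$ is a pure poset with rank function $\rk : P \to \NN$, and
that $g : Q \to \NN$ is a {\em strict} poset map, meaning that $q < q'$
implies $g(q) < g(q')$. The {\em Segre product} is the set
$$P \circ_g Q = \{ (p,q) \in P \times Q \mid \rk(p) = g(q) \}$$
with the componentwise order.

\begin{Theorem}[{\cite[Thm. 1]{BW}}] \label{poset-segre}
Suppose that $P$ and $Q$ are pure posets and that $g : Q \to \NN$ is a strict
poset map whose values lie in $\rk(P)$. If both posets are Cohen-Macaulay
over a field $k$ (resp. homotopically Cohen-Macaulay), then $P \circ_g Q$
has the same property.
\end{Theorem}

The proof in \cite{BW} applies the fiber theorems of Baclawski
\cite[Thm. 5.2]{B} and Quillen \cite[Cor. 9.7]{Q} to the projection from the
poset of chains of $P \circ_g Q$ to that of $Q$. It also needs the invariance
of Cohen-Macaulayness under barycentric subdivision and, to handle the fibers,
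the rank selection theorem. None of these results is used here. In particular
rank selection, which the authors of \cite{BW} note is a special case that their
argument has to presuppose, is now a consequence.

\begin{Corollary}[{\cite[Thm. 6.4]{B}, \cite[Thm. 11.13]{Bj}}] \label{rank}
If $P$ is Cohen-Macaulay over $k$ (resp. homotopically Cohen-Macaulay), then
so is $P_S = \{ p \in P \mid \rk(p) \in S\}$, for every $S \subseteq \rk(P)$.
\end{Corollary}

\medskip

\noindent {\sf Segre products of complexes:}
A simplicial complex is {\em $d$-colored} if each vertex is given one of the
colors $1, \ldots, d$ so that no color occurs twice in a face. Let $\Ga_1$ and
$\Ga_2$ be $d$-colored. Their {\em Segre product} $\Ga_1 \circ \Ga_2$ has one
face for each choice of faces $F_1 \in \Ga_1$ and $F_2 \in \Ga_2$ that use the
same set of colors, namely
$$\{ (x,y) \in F_1 \times F_2 \mid x \text{ and } y \text{ have the same color} \}.$$
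Theorem \ref{poset-segre} follows from the next result, in which ``depth'' and
``Cohen-Macaulay'' may be understood either over $k$ or homotopically.

\begin{Theorem} \label{complex-segre}
For any two $d$-colored complexes $\Ga_1$ and $\Ga_2$,
$$\dep (\Ga_1 \circ \Ga_2) \ \geq \ \dep \Ga_1 + \dep \Ga_2 - d.$$
In particular, if both are Cohen-Macaulay and $\dim \Ga_1 = d-1$, then
$\Ga_1 \circ \Ga_2$ is Cohen-Macaulay of the same dimension as $\Ga_2$.
\end{Theorem}

The second assertion is the simplicial version of the theorem of
Bj\"orner and Welker \cite[Thm. 8]{BW}. We have not found the inequality in
the literature. Its right-hand side describes the proof: the join
$\Ga_1 * \Ga_2$ has depth at least $\dep \Ga_1 + \dep \Ga_2$, and we pass from
the join to the Segre product in $d$ steps, losing at most one in each.

\section{Tools from Elementary Topology} \label{tools}

All posets and complexes are finite, and every complex contains the empty face.
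The {\em link} of a face $F$ of $K$ is
$\lk_K F = \{ G \mid G \cap F = \emptyset,\ G \cup F \in K \}$. For a vertex
$v$, the faces not containing $v$ form the subcomplex $K - v$. The {\em join} of
complexes on disjoint vertex sets is
$K * L = \{ F \cup G \mid F \in K,\ G \in L \}$.

For $r \geq 0$ the term {\em $r$-connected} has its usual meaning. A complex is
$(-1)$-connected if it has a vertex, and every complex is $r$-connected for
$r \leq -2$. A complex $K$ is {\em $r$-acyclic over $k$} if
$\widetilde{H}_i(K;k) = 0$ for all $i \leq r$.

We treat the two versions of the theorems together. Definitions and proofs are
phrased for the homotopy version. {\em For the version over $k$, read
``$r$-acyclic over $k$'' in place of ``$r$-connected'' throughout.}
The difference matters only in the justification of the following two standard
facts.

\begin{Proposition} \label{join}
If $K$ is $a$-connected and $L$ is $b$-connected, then $K * L$ is
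$(a+b+2)$-connected.
\end{Proposition}

For $a, b \geq -1$ this is due to Milnor \cite[Lemma 2.3]{Mi}, and over $k$ it is
immediate from the K\"unneth formula for joins \cite[(9.12)]{Bj}. If
$a \leq -2$, then either $K = \{\emptyset\}$ and $K * L = L$, or $a$ can be raised to
$-1$; likewise for $b$.

\begin{Proposition} \label{delete}
Let $v$ be a vertex of $K$. If $K$ and $\lk_K v$ are $r$-connected, then so is
$K - v$.
\end{Proposition}

\begin{proof}
Put $L = \lk_K v$. Then $K$ is the union of $K - v$ and the cone $v * L$, and
these intersect in $L$. The exact Mayer-Vietoris sequence
$$\widetilde{H}_i(L) \longrightarrow \widetilde{H}_i(K - v) \longrightarrow
\widetilde{H}_i(K)$$
shows that $\widetilde{H}_i(K - v) = 0$ for $i \leq r$. This proves the version
over $k$ and, with integer coefficients, the homotopy version for $r \leq 0$.
For $r \geq 1$, van Kampen's theorem gives $\pi_1(K - v) \cong \pi_1(K) = 1$, and
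the Hurewicz theorem finishes the proof.
\end{proof}

The {\em depth} of $K$ is the largest integer $s$ such that
\begin{equation} \label{depth}
\lk_K F \ \text{ is } (s - |F| - 2)\text{-connected for all } F \in K.
\end{equation}
Over $k$ this is the familiar description of the depth of the Stanley-Reisner
ring, though no algebra will be needed. The homotopy version is, up to a shift
by one, the homotopical depth of \cite{J}. A link in a link of $K$ is a link
in $K$, and a link in a join is a join of links. Hence, using
Proposition \ref{join} for the second inequality,
\begin{equation} \label{rules}
\dep (\lk_K F) \geq \dep K - |F|, \qquad
\dep (K * L) \geq \dep K + \dep L.
\end{equation}

A maximal face $F$ has link $\{\emptyset\}$, so
$\dep K \leq |F| \leq \dim K + 1$. The complex $K$ is {\em Cohen-Macaulay} if
$\dep K = \dim K + 1$. Call an $n$-dimensional complex {\em spherical} if it is
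$(n-1)$-connected; in the homotopy version this is the same as being homotopy
equivalent to a wedge of $n$-spheres. Then $K$ is Cohen-Macaulay exactly when
its maximal faces have equal size and all its links are spherical, which is the
usual definition.

\medskip

A poset $P$ is {\em pure} if its maximal chains have equal size. The {\em rank}
$\rk(p)$ is then the number of elements below $p$ in any maximal chain through
$p$, and $\rk(P)$ is the set of all ranks. The chains of $P$ form the {\em order
complex} $\De(P)$, and $\widehat{P}$ is $P$ with a new least and a new greatest
element. As in \cite{BW}, a pure poset $P$ is {\em Cohen-Macaulay} if every open
interval of $\widehat{P}$ has a spherical order complex.

It is well known that this holds if and only if $\De(P)$ is Cohen-Macaulay.
Indeed, the link of a chain in $\De(P)$ is the join of the open intervals into
which the chain divides $\widehat{P}$, and a join of spherical complexes is
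spherical by Proposition \ref{join}. Conversely, an open interval $(x,y)$ is the
link of the chain obtained from a maximal chain through $x$ and $y$ by
omitting the elements between them.

\section{Proofs and remarks} \label{proofs}

The proof consists of repeating one operation. Let $K$ be a complex, and let
$A$ be a set that meets every face of $K$ in at most two vertices. For each edge
$\{a,b\} \subseteq A$ of $K$ take a new vertex $v_{ab} = v_{ba}$. The {\em slice}
$K^A$ is the complex with the following faces, where $F$ runs over the faces of
$K$ disjoint from $A$:
\begin{enumerate}
\item[(i)] $F$ itself;
\item[(ii)] $F \cup \{v_{ab}\}$, whenever $a, b \in A$ are distinct and
$F \cup \{a,b\} \in K$.
\end{enumerate}
Thus a face that meets $A$ once is discarded, and in a face that meets $A$
twice the two vertices are merged into one.

\begin{Lemma} \label{slice}
$\dep K^A \geq \dep K - 1$.
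\end{Lemma}

\begin{proof}
We first show that
\begin{equation} \label{claim}
\dep K \geq s \quad \Longrightarrow \quad K^A \text{ is } (s-3)\text{-connected}.
\end{equation}
Subdivide each edge $\{a,b\} \subseteq A$ of $K$, placing $v_{ab}$ at its
midpoint. No face contains two such edges. So a face $F \cup \{a,b\}$ is cut into the
two simplices $F \cup \{a, v_{ab}\}$ and $F \cup \{v_{ab}, b\}$, and faces
containing no such edge are unchanged. The resulting complex $K'$ is
homeomorphic to $K$, and therefore $(s-2)$-connected.

The link in $K'$ of a vertex $a \in A$ is $\lk_K a$, with each vertex $b \in A$
renamed $v_{ab}$. Hence it is $(s-3)$-connected. No two vertices of $A$ are
adjacent in $K'$, so deleting some of them does not change the links of the
others. By Proposition \ref{delete} we can delete them all, one at a time,
and the complex remains $(s-3)$-connected. What is left is $K^A$. This proves
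\eqref{claim}.

Now let $s = \dep K$. By \eqref{depth} we must show that the link of each face
$G$ of $K^A$ is $(s - |G| - 3)$-connected. If $G$ is of type (i), its link is
$(\lk_K G)^A$. Since $\lk_K G$ has depth at least $s - |G|$, it suffices to
apply \eqref{claim} to that complex. If $G = F \cup \{v_{ab}\}$ is of type (ii),
its link is $\lk_K (F \cup \{a,b\})$. This is the link in $K$ of a face with
$|G| + 1$ vertices, so it is $(s - |G| - 3)$-connected.
\end{proof}

\noindent {\sf Proof of Theorem \ref{complex-segre}.}
Take $\Ga_1$ and $\Ga_2$ on disjoint vertex sets, and let $A_i$ be the set of
all their vertices of color $i$. A face of the join contains at most two vertices
of $A_i$, at most one from each factor. Put
$$K_0 = \Ga_1 * \Ga_2, \qquad K_i = (K_{i-1})^{A_i} \quad (1 \leq i \leq d),$$
and write $(x,y)$ for the new vertex $v_{xy}$, where $x$ is from $\Ga_1$ and $y$
from $\Ga_2$. The $i$-th step discards the faces in which color $i$ occurs
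just once, and merges $x$ and $y$ into $(x,y)$ in those where it occurs twice.
It adds no vertex of any $A_j$ to a face, so the later slices are defined.

The faces $F_1 \cup F_2$ of the join that survive all $d$ steps are those for
which $F_1$ and $F_2$ use the same colors. Hence $K_d = \Ga_1 \circ \Ga_2$, and
Lemma \ref{slice} and \eqref{rules} give
$$\dep (\Ga_1 \circ \Ga_2) \ \geq \ \dep K_0 - d
\ \geq \ \dep \Ga_1 + \dep \Ga_2 - d.$$

Under the hypotheses of the second assertion the right-hand side is
$\dim \Ga_2 + 1$. On the other hand
$\dep (\Ga_1 \circ \Ga_2) \leq \dim (\Ga_1 \circ \Ga_2) + 1 \leq \dim \Ga_2 + 1$,
so equality holds throughout. \hfill $\Box$

\medskip

\noindent {\sf Proof of Theorem \ref{poset-segre}.}
Let $\rk(P) = \{0, \ldots, d-1\}$, so that $\dim \De(P) = d-1$. Give $p \in P$
the color $\rk(p) + 1$ and $q \in Q$ the color $g(q) + 1$. By the assumptions on
$g$, both $\De(P)$ and $\De(Q)$ are $d$-colored, and colors increase strictly
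along chains. Consequently $(p,q) < (p',q')$ holds in $P \circ_g Q$ if and only if
$p < p'$ and $q < q'$. So a chain of $P \circ_g Q$ is the same as a chain of
$P$ and a chain of $Q$ that use the same colors, matched by color. That is,
$$\De(P \circ_g Q) = \De(P) \circ \De(Q),$$
and this complex is Cohen-Macaulay by Theorem \ref{complex-segre}.
\hfill $\Box$

\medskip

\noindent {\sf Proof of Corollary \ref{rank}.}
The set $S \subseteq \NN$ is a chain, hence Cohen-Macaulay. As observed in
\cite{BW}, if $g : S \to \NN$ is the inclusion then $P \circ_g S \cong P_S$.
\hfill $\Box$

\begin{ex}
Let $d = 2$, and let $\Ga_1$ and $\Ga_2$ be edges $\{x_1,x_2\}$ and
$\{y_1,y_2\}$, colored by the subscripts. Then $K_0$ is a tetrahedron. The first
slice is the triangle spanned by $x_2$, $y_2$ and the midpoint of $\{x_1,y_1\}$.
The second is the segment between the midpoints of $\{x_1,y_1\}$ and
$\{x_2,y_2\}$.

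More generally, let $\Ga_1$ and $\Ga_2$ be simplices with color sets $S$ and $T$,
where $S \cup T = \{1,\ldots,d\}$. Their Segre product is a simplex with
$|S| + |T| - d$ vertices. The depth of a simplex is its number of vertices, so the
inequality of Theorem \ref{complex-segre} is sharp.
\end{ex}

We add some remarks on the argument and on its relation to earlier work.

\begin{itemize}
\item When $A$ contains no edge of $K$, the slice is the deletion of $A$. Over a
field this case of Lemma \ref{slice} goes back to Munkres \cite[Thm. 6.4]{Mu} and
Hibi \cite[Prop. 2.8]{H}; see \cite[Lemma 4.1]{HL}. Deleting one color class at a
time is also the standard way to prove rank selection; see
\cite[Lemma 11.11, Thm. 11.13]{Bj} and \cite[Section 4]{BWW}. We have borrowed
that argument. What is added is to start from the join and to bisect edges before
deleting. With these two changes the proof of the special case proves the whole
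theorem.

\item Geometrically, the $i$-th step intersects the join with a hyperplane, namely the
one on which the barycentric coordinates of color $i$ have the same sum in both
factors. This imitates the classical reduction to the diagonal in algebraic
geometry, where an intersection is realized as a linear section of a join.
A combinatorial identity closely related to $K_d = \Ga_1 \circ \Ga_2$ appears in
work of Dikstein, Oppenheim and Valentiner-Branth on coboundary expansion, as a
description of the colored faces complex of a join \cite[Lemma 3.23]{DOV}.

\item The homeomorphism between $K$ and $K'$ is used only to transfer
connectivity. This matters, because homotopical Cohen-Macaulayness itself is not
a topological invariant \cite[Section 8]{Q}.
\end{itemize}

\section{Two questions} \label{problems}

The method suggests two questions that we leave unanswered.

\begin{enumerate}
\item[(1)] The bound in Theorem \ref{complex-segre} allows for a loss at every
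color, but a slice need not lower the depth.

\noindent {\sf Question:} For which pairs of $d$-colored complexes is the bound
attained?
\smallskip

\item[(2)] Bj\"orner and Welker ask in \cite[Section 5]{BW} for a version of
Theorem \ref{poset-segre} for bigraded posets. If bidegrees are used as colors,
Theorem \ref{complex-segre} still applies. However, there are then usually more
colors than a chain has elements, and the bound is too weak to give
Cohen-Macaulayness.

\noindent {\sf Question:} Under what conditions do all the slices belonging to one
total degree together lower the depth by at most one?
\end{enumerate}

\end{document}
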